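\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Ll}{\boldsymbol\Lambda}
\newcommand{\Lu}{\boldsymbol\Lambda^{\!*}}
\newcommand{\Sl}{\mathbf S}
\newcommand{\Su}{\mathbf S^*}
\newcommand{\talg}{\mathbf t}
\newcommand{\halg}{\mathbf h}
\newcommand{\ttop}{\boldsymbol t}
\newcommand{\htop}{\boldsymbol h}
\newcommand{\cupone}{\mathbin{\cup_1}}
\newcommand{\cuptwo}{\mathbin{\cup_2}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Cl}{Cl}

\title{Multiplicative Koszul duality and equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

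\begin{document}

\begin{abstract}
  We consider topological groups~$G$ whose homology over a commutative ring
  is an exterior algebra on odd generators. We prove that Franz's singular
  Cartan model $H^*(BG)\otimes C^*(X)$ of a $G$-space~$X$ can be chosen to be
  a differential algebra under the componentwise product, and that it then
  receives a natural multiplicative quasi-isomorphism from the cochains on the
  Borel construction. Such a model was known for tori. It cannot exist if
  $H^*(BG;\Z_2)$ is polynomial with a generator of odd degree.
  We also obtain a quasi-isomorphism $C^*(BG)\to H^*(BG)$ of homotopy
  Gerstenhaber algebras, and we determine the cohomology rings of homogeneous
  spaces and biquotients of such groups without inverting~$2$.

  The main tool is that the primitive chains on a reduced Kan complex compute
  the homology of its loop space.
\end{abstract}

\maketitle

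\section{Introduction}

Fix a commutative ring~$R$ and a topological group~$G$ whose
homology $\Ll=H(G)$ with coefficients in~$R$ is an exterior algebra on
generators $x_1,\ldots,x_r$ of odd degrees. Then $\Su=H^*(BG)$ is a polynomial
algebra on generators $\xi_1,\ldots,\xi_r$ of even degrees, dual to the
coalgebra $\Sl=H(BG)$. A compact connected Lie group qualifies if the torsion
primes of its integral homology are units in~$R$.
The Borel construction $\ttop X=X_G$ turns a $G$-space into a space over~$BG$,
and the pull back~$\htop Y$ of~$EG$ turns a space over~$BG$ into a $G$-space.
The algebraic counterparts of these functors are the Koszul functors
$\talg N=\Su\otimes N$ and $\halg M=\Lu\otimes M$.

Extending work of Goresky, Kottwitz and MacPherson~\cite{GKM},
Franz~\cite[Thm.~1.2]{Franz:06} proved for principal ideal domains that the
normalised cochain functor~$C^*$ intertwines the two pairs of functors, up to
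quasi-isomorphisms of modules up to homotopy. In particular, the
$\Su$-module~$H_G^*(X)$ is the cohomology of the \emph{singular Cartan model}
\begin{equation}\label{cartan}
  \talg C^*(X)=\Su\otimes C^*(X),\qquad
  d(\sigma\otimes a)=\sigma\otimes da
    +\sum_{\alpha>0}\xi^\alpha\sigma\otimes c_\alpha\cdot a .
\end{equation}
Here $\xi^\alpha$ runs through the non-constant monomials, and the
chains~$c_\alpha$ are the values of a twisting cochain $v\colon\Sl\to C(G)$.
Cup products are not covered by that theorem. We show that they can be
included, and that no correction terms are needed.

\begin{proposition}\label{primitive-v}
  There is a twisting cochain $v\colon\Sl\to C(G)$ that maps the cogenerators
  of~$\Sl$ to representatives of the~$x_i$ and all of whose values are
  primitive, $\Delta c_\alpha=c_\alpha\otimes1+1\otimes c_\alpha$.
\end{proposition}

Primitive chains act on~$C^*(X)$ by derivations. For this~$v$, the
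complex~\eqref{cartan} is therefore a differential algebra over~$\Su$ with the
product
\begin{equation}\label{product}
  (\sigma\otimes a)(\sigma'\otimes a')=\sigma\sigma'\otimes(a\cup a').
\end{equation}
We say that $C^*(X)$ is a \emph{weak $\Ll$-algebra}, see
Section~\ref{sec-koszul}.

\begin{theorem}\label{main}
  Let $v$ be as in Proposition~\ref{primitive-v}.
  \begin{enumerate}
  \item There is a quasi-isomorphism of differential algebras
    \[
      \Psi_X^*\colon C^*(X_G)\to\Su\otimes C^*(X),
    \]
    natural in the $G$-space~$X$. It induces an isomorphism of $\Su$-algebras
    in cohomology.
  \item There is a functor~$\mathcal A$ from spaces over~$BG$ to
    $\Su$-algebras, quasi-isomorphic to~$C^*$ as a functor to algebras
    under~$C^*(BG)$, with the following properties: $\mathcal A\circ\ttop$ and
    $\talg\circ C^*$ are quasi-isomorphic as functors to $\Su$-algebras, and
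    $\halg\circ\mathcal A$ and $C^*\circ\htop$ as functors to weak
    $\Ll$-algebras.
  \end{enumerate}
\end{theorem}

In the second part, $C^*(BG)$ maps to~$\Su$ by $\psi^*=\Psi_{\rm pt}^*$.
The functor~$\mathcal A$ appears because $C^*(Y)$ is not an $\Su$-algebra as it
stands.

For a torus the Pontryagin product is commutative, and one can take loops as
the only non-zero~$c_\alpha$. In that case the product~\eqref{product} is known
to be the correct one, see \cite[Sec.~7.3]{FHT} and~\cite{Franz:03}.
For non-commutative groups, the constructions known to us involve twisted
products. Alekseev and Meinrenken~\cite{AM} have one on the small Cartan model
of invariant differential forms, and Kadeishvili and Saneblidze~\cite{KS} have
one on a twisted tensor product containing all cochains on the base.

The map~$\psi^*$ preserves more than the cup product. Recall that cochains form
a homotopy Gerstenhaber algebra, with operations $E_k(a;b_1,\ldots,b_k)$ of
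which the first is the cup$_1$~product, up to sign.

\begin{proposition}\label{hga}
  Let $p\colon X_G\to BG$ be the projection. The map~$\Psi_X^*$ annihilates
  all cochains $E_k(a;p^*b_1,\ldots,p^*b_k)$ with~$k\ge1$. In particular,
  $\psi^*\colon C^*(BG)\to H^*(BG)$ is a quasi-isomorphism of homotopy
  Gerstenhaber algebras.
\end{proposition}

For tori, the last assertion is due to Gugenheim--May~\cite[Thm.~4.1]{GM}
for~$k=1$ and to Franz~\cite{Franz:hom,Franz:DJ} in general.
Horel~\cite[Thm.~3.5]{Horel} proved over prime fields that $E_2$-algebras with
even polynomial cohomology are formal; see also
Devalapurkar~\cite[Lemma~2.1.10]{Dev}. Their results apply to~$C^*(BG)$ and give
an equivalence in the homotopy category. Proposition~\ref{hga} provides a single
strict map, defined on the cochains themselves. This answers the question
in~\cite[Rem.~7.1]{Franz:06} about the twisting cochain of Gugenheim and May,
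see Section~\ref{sec-end}.

Our main application concerns homogeneous spaces. Let $K$ be a second group
satisfying our hypothesis, with $H^*(BK)=R[t_1,\ldots,t_n]$. Let
$\varphi_1,\varphi_2\colon K\to G$ be homomorphisms, and let $K$ act on~$G$ by
$k\cdot g=\varphi_1(k)\,g\,\varphi_2(k)^{-1}$. For a free action of a compact
Lie group, $H_K^*(G)$ is the cohomology of a biquotient, or of a homogeneous
space if $\varphi_2$ is trivial. Set
\[
  f_i=\varphi_1^*\xi_i-\varphi_2^*\xi_i\in H^*(BK).
\]
For a class~$a$ of degree~$2m$ on $BG$ or~$BK$, let $s(a)$ be any class over~$R$
whose reduction modulo~$2$ is the Steenrod square $\Sq^{2m-2}a=[a\cuptwo a]$.

\begin{theorem}\label{homogeneous}
  As an algebra over~$H^*(BK)$, the ring $H_K^*(G)$ is isomorphic to the
  cohomology of a Clifford algebra over~$H^*(BK)$ with generators~$\theta_i$ of
  degree~$|x_i|$ and
  \[
    d\theta_i=f_i,\qquad \theta_i^2=q_{ii},\qquad
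    \theta_i\theta_j+\theta_j\theta_i=q_{ij}\quad(i<j).
  \]
  If $2$ is not a zero divisor in~$R$, one can take
  \begin{equation}\label{formula-q}
  \begin{aligned}
    q_{ij}&=\sum_k s(t_k)\,\frac{\partial f_i}{\partial t_k}\,
      \frac{\partial f_j}{\partial t_k}\qquad(i<j),\\
    q_{ii}&=\frac12\Bigl(\sum_k s(t_k)
      \Bigl(\frac{\partial f_i}{\partial t_k}\Bigr)^2
      -\varphi_1^*s(\xi_i)+\varphi_2^*s(\xi_i)\Bigr).
  \end{aligned}
  \end{equation}
\end{theorem}

For compact Lie groups, these formulas give the answer over every ring by
extension of scalars (Remark~\ref{scalars}).
Additively, the Clifford algebra is the Koszul complex, so that for homogeneous
spaces we recover the isomorphism $H^*(G/K)\cong\Tor_{H^*(BG)}(R,H^*(BK))$ of
Gugenheim and May~\cite[Thm.~A]{GM}. They left the multiplicative extension
problem open~\cite[p.~viii]{GM}. If $2$ is a unit, we may take $s=0$, hence
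$q_{ij}=0$. The resulting ring isomorphism is due to Franz~\cite{Franz:hom},
who also proves its naturality, and for biquotients to Carlson~\cite{Carlson}.
It is false in general if $2$ is not a unit. The closest precedent
for~\eqref{formula-q} is the twisted product found by Franz~\cite{Franz:tor} for
smooth toric varieties, where all groups are tori.

Everything rests on the following property of Kan complexes. We write $PC$ for
the complex of primitive elements of a coalgebra~$C$, and $\bar\Omega C$ for the
augmentation ideal of its cobar construction~$\Omega C$.

\begin{theorem}\label{kan}
  Let $X$ be a Kan complex with a single vertex. Then the inclusion of the
  desuspension of~$PC(X)$ into~$\bar\Omega C(X)$ is a quasi-isomorphism.
  Hence $H_{n+1}(PC(X))\cong H_n(\Omega|X|)$ for all~$n\ge1$.
\end{theorem}

The loop space of~$G$ has no homology in odd degrees. By Theorem~\ref{kan},
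nothing obstructs the construction of~$v$ inside the primitive chains.

\medbreak

Sections \ref{sec-prelim} and~\ref{sec-koszul} set up notation and Koszul
duality for algebras. We prove Theorem~\ref{kan} in Section~\ref{sec-kan} and
deduce Theorem~\ref{main} and the two propositions in Sections
\ref{sec-v} to~\ref{sec-end}. Section~\ref{sec-homog} is devoted to
Theorem~\ref{homogeneous}. In Section~\ref{sec-limits} we show that the parity
assumption cannot be dropped, and we say what remains open. The appendix
contains two facts about~$H(G)$ over arbitrary rings.

\section{Preliminaries}\label{sec-prelim}

All complexes are over~$R$, algebras and coalgebras are differential graded,
and signs follow the Koszul rule. Cochains are graded non-negatively, with
$(da)(c)=-(-1)^{|a|}a(dc)$. An exterior algebra has finitely many generators of
odd positive degrees. Two functors are quasi-isomorphic if a zig-zag of natural
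quasi-isomorphisms joins them.

Spaces and groups are simplicial; topological ones are replaced by their
singular complexes. We write $x(i_0,\ldots,i_m)$ for the face of a simplex~$x$
with the given vertices. The normalised chains~$C(X)$ form a coalgebra under the
Alexander--Whitney diagonal~$\Delta$, and the shuffle map
$\nabla\colon C(X)\otimes C(Y)\to C(X\times Y)$ is a morphism of coalgebras.
Thus $C(G)$ is a Hopf algebra, and $\Delta(c\cdot x)=\Delta c\cdot\Delta x$ for
$c\in C(G)$ and any chain~$x$ on a $G$-space.

The simplices of~$G$ with all vertices at~$1$ form a subgroup~$G'$, which is
homotopy equivalent to~$G$. Those with all edges trivial form a
subgroup~$\tilde G$, which is a model of the universal cover. By the appendix,
$H(\tilde G)$ is an exterior algebra, and we may and do assume that the~$x_i$
are primitive and that those of degree~$>1$ are the generators
of~$H(\tilde G)$.

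We define $\Sl$ as the coalgebra with basis~$y_\alpha$, $\alpha\in\N^r$, where
\[
  |y_\alpha|=\sum_i\alpha_i(|x_i|+1),\qquad
  \Delta y_\alpha=\sum_{\beta+\gamma=\alpha}y_\beta\otimes y_\gamma .
\]
The monomials~$\xi^\alpha$ form the dual basis of~$\Su$. The map~$\psi$ will
identify $\Sl$ with~$H(BG)$. We put $|\alpha|=\sum\alpha_i$ and abbreviate the
$i$-th unit vector to~$i$ in subscripts. A twisting cochain
$v\colon\Sl\to C(G)$ is a family of chains $c_\alpha=v(y_\alpha)$ of
degree~$|y_\alpha|-1$, for $\alpha>0$, such that
\begin{equation}\label{mc}
  dc_\alpha=-\sum_{\substack{\beta+\gamma=\alpha\\ \beta,\gamma>0}}
    c_\beta\,c_\gamma .
\end{equation}
For a left $G$-space~$X$, the twisted tensor product $\Sl\otimes_vC(X)$ has the
differential
\[
  d(y_\alpha\otimes x)=y_\alpha\otimes dx
    +\sum_{\beta<\alpha}y_\beta\otimes c_{\alpha-\beta}\cdot x .
\]
Its dual is~\eqref{cartan}, where
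$(c_\alpha\cdot a)(x)=-(-1)^{|a|}a(c_\alpha\cdot x)$.\footnote{In
\cite{Franz:06} chains act on cochains through the inversion~$\lambda$ of~$G$.
In that convention our complex is the Cartan model of~$-\lambda_*v$, which has
the properties stated in Proposition~\ref{primitive-v} if $v$ does.}

Let $\pi\colon EG\to BG$ be the simplicial universal bundle
\cite[\S21]{May}, with $G$ acting on the right. It has a base point~$e_0$ and a
cone operator~$S$. The simplex~$Se$ has $e_0$ as its $0$-th vertex and $e$ as
the opposite face, and $S$ commutes with taking faces of~$e$. On normalised
chains one has $dS+Sd=1$ in positive degrees, and
\begin{equation}\label{cone}
  SS=0,\qquad Se_0=0,\qquad \Delta Sc=e_0\otimes Sc+(S\otimes1)\Delta c .
\end{equation}

We use the action of the surjection operad on chains and cochains by interval
cuts~\cite{BF}, with the conventions of~\cite[Sec.~3]{Franz:DJ}. Up to sign,
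$E_k$ is the transpose of the operation given by the surjection
$(1,2,1,3,1,\ldots,1,k+1,1)$. This operation sends an $m$-simplex~$x$ to
\begin{equation}\label{cut}
  \sum\pm\,x(0..p_1,\,p_2..p_3,\,\ldots,\,p_{2k}..m)\otimes x(p_1..p_2)
    \otimes\cdots\otimes x(p_{2k-1}..p_{2k}),
\end{equation}
summed over $0\le p_1\le\cdots\le p_{2k}\le m$. The products $\cupone$
and~$\cuptwo$ belong to $(1,2,1)$ and $(1,2,1,2)$. They satisfy
\begin{align}
  d(a\cupone b)+da\cupone b+(-1)^{|a|}a\cupone db
    &=ab-(-1)^{|a||b|}ba,\label{cup1}\\
  d(a\cuptwo b)-da\cuptwo b-(-1)^{|a|}a\cuptwo db
    &=a\cupone b+(-1)^{|a||b|}b\cupone a.\label{cup2}
\end{align}
For a space~$Y$ over~$BG$, let $D_k\colon C(Y)\to C(Y)\otimes C(BG)^{\otimes k}$
be \eqref{cut} followed by the projection of the last $k$~factors to~$BG$.
It is natural for maps over~$BG$, and $D_0=1$.
By~\cite[Thm.~3.3]{Franz:DJ}, applied to the graph of $Y\to BG$, one has
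$D_k\nabla=(\nabla\otimes1)(1\otimes D_k)$ on $C(X)\otimes C(Y)$ for any
space~$X$. Here $X\times Y$ maps to~$BG$ through~$Y$. As the shuffle map is
commutative, we get for $c\in C(Y)$ and $x\in C(X)$ that
\begin{equation}\label{D-shuffle}
  D_kc=0\quad\Longrightarrow\quad D_k\nabla(c\otimes x)=0 .
\end{equation}

\section{Koszul duality for algebras}\label{sec-koszul}

In this section algebras are non-negatively graded cochain algebras.
An \emph{$\Su$-algebra} is an algebra with a morphism from~$\Su$ to its centre.
A \emph{weak $\Ll$-algebra} is an algebra~$N$ with derivations~$c_\alpha$ of
degree~$1-|y_\alpha|$ such that formula~\eqref{cartan} defines a differential on
$\talg N=\Su\otimes N$. Then $\talg N$ is an $\Su$-algebra under the
componentwise product. We call $N$ \emph{strict} if $c_\alpha=0$ for
$|\alpha|\ge2$; this means that $\Ll$ acts on~$N$, its generators acting by
derivations.

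In analogy with \cite[Sec.~3]{Franz:06}, a morphism $N\to N'$ of weak
$\Ll$-algebras is a morphism of $\Su$-algebras $\talg N\to\talg N'$. Setting
all~$\xi_i$ to zero gives its base component $N\to N'$. We speak of a
quasi-isomorphism if the base component is one.

For an $\Su$-algebra~$M$, let
$\halg M=\bigwedge(\theta_1,\ldots,\theta_r)\otimes M$ with the componentwise
product and $d\theta_i=-\xi_i$. This is a strict $\Ll$-algebra, with $x_i$
acting as~$\partial/\partial\theta_i$.

\begin{lemma}\label{ht}
  There is a natural quasi-isomorphism of weak $\Ll$-algebras
  $\halg\talg N\to N$.
\end{lemma}

\begin{proof}
  In $\talg\halg M=\Su\otimes\bigwedge(\theta_1,\ldots,\theta_r)\otimes M$ we
  have $d\theta_i=\xi_i\otimes1\otimes1-1\otimes1\otimes\xi_i$. Sending
  the~$\theta_i$ to zero and multiplying the outer factors therefore gives a
  morphism of $\Su$-algebras $\talg\halg M\to M$. For $M=\talg N$ its base
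  component is the projection
  $\bigwedge(\theta_1,\ldots,\theta_r)\otimes\Su\otimes N\to N$.
  Filter the source by the number of factors $\theta_i$ and~$\xi_i$. The
  filtration is finite in each degree, and the associated graded complex is the
  tensor product of~$N$ with the Koszul resolution of~$R$. Hence the projection
  is a quasi-isomorphism.
\end{proof}

\section{Proof of Theorem~\protect\ref{kan}}\label{sec-kan}

Say that a simplex is \emph{degenerate at~$l$} if it lies in the image of the
degeneracy~$s_l$. For $m\ge2$, an \emph{$m$-pair} consists of simplices
$a,b\in X_{m-1}$ with $\partial_0a=\partial_{m-1}b$. A \emph{filler} of it is an
$x\in X_m$ with $\partial_mx=a$ and $\partial_0x=b$. The pair is degenerate
at~$l$, where $0\le l<m$, if $a$ is degenerate at~$l$ (no condition for $l=m-1$)
and $b$ is degenerate at~$l-1$ (no condition for $l=0$).

\begin{lemma}\label{filler}
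  Each $m$-pair has a filler~$\Phi(a,b)$ that is degenerate wherever the pair
  is.
\end{lemma}

\begin{proof}
  Fillers exist because $X$ is Kan and the union of the first and the last
  facet of the $m$-simplex is contractible. Let $I$ be the set of~$l$ at which
  the pair is degenerate. If $0\in I$, take~$s_0b$. If $0\notin I$ and
  $m-1\in I$, take~$s_{m-1}a$. Otherwise let $\eta\colon[m]\to[m']$ collapse
  the edges $[l,l+1]$ with $l\in I$. Then $a$ and~$b$ factor through the
  restrictions of~$\eta$ to $[0,m-1]$ and $[1,m]$. The resulting simplices form
  an $m'$-pair because $\eta$ maps $[1,m-1]$ onto $[1,m'-1]$. Pull any filler
  of that pair back along~$\eta$.
\end{proof}

Fix such fillers and an integer $n\ge1$, and write $C=C(X)$. A subset
$T\subset\{1,\ldots,n-1\}$ cuts $[0,n]$ into intervals, of lengths
$n_1,\ldots,n_k$ say. Restriction to these intervals gives a map
\[
  r_T\colon C_n\to C_T:=C_{n_1}\otimes\cdots\otimes C_{n_k}.
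\]

\begin{lemma}\label{idempotents}
  The maps~$r_T$ have sections~$\sigma_T$ such that the idempotents
  $\varepsilon_T=\sigma_Tr_T$ satisfy
  $\varepsilon_T\varepsilon_U=\varepsilon_{T\cup U}$.
\end{lemma}

\begin{proof}
  We first work with simplices. Call an interval $[i,j]\subset[0,n]$
  \emph{$T$-small} if no element of~$T$ lies in its interior. As $X$ has only
  one vertex, an element of $X_{n_1}\times\cdots\times X_{n_k}$ is the same as a
  compatible family of simplices~$x_J$ indexed by the $T$-small intervals~$J$.
  Extend the family to the other intervals by induction on their length,
  \begin{equation}\label{standard}
    x_{[i,j]}=\Phi\bigl(x_{[i,j-1]},x_{[i+1,j]}\bigr),
  \end{equation}
  and let $\sigma_T$ of the given element be~$x_{[0,n]}$. Then $r_T\sigma_T=1$.
  Moreover, $\varepsilon_Tx$ is the unique simplex that agrees with~$x$ on the
  $T$-small intervals and satisfies~\eqref{standard} on all others.

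  Consider $\varepsilon_T\varepsilon_Ux$. It agrees with~$x$ on the
  $(T\cup U)$-small intervals, and it satisfies~\eqref{standard} on those that
  are not $T$-small. On an interval that is $T$-small but not $U$-small, it
  agrees with~$\varepsilon_Ux$, so it satisfies~\eqref{standard} there as well.
  Hence it equals $\varepsilon_{T\cup U}x$.

  Finally, suppose that one of the $k$ given simplices is degenerate at the
  edge $[l,l+1]$ of~$[0,n]$. By Lemma~\ref{filler} and induction, so is every
  $x_J$ with $J\supset[l,l+1]$. Thus $\sigma_T$ descends to normalised chains.
\end{proof}

Filter $\bar\Omega C$ by the sum~$n$ of the dimensions of the simplices in a
word. This filtration is increasing, exhaustive and bounded below. Its $n$-th
quotient is $\bigoplus_TC_T$, and the differential of the quotient consists, up
to signs, of the maps $C_T\to C_{T\cup\{t\}}$ that cut at $t\notin T$. If we
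identify $C_T$ with~$\varepsilon_TC_n$ via~$\sigma_T$, then cutting at~$t$
becomes~$\varepsilon_{\{t\}}$.

The commuting idempotents~$\varepsilon_{\{t\}}$ split $C_n$ into
summands~$C_n^U$, where $\varepsilon_{\{t\}}$ acts on~$C_n^U$ as~$1$ for
$t\in U$ and as~$0$ otherwise. We have
$\varepsilon_TC_n=\bigoplus_{U\supset T}C_n^U$. So the $n$-th quotient is a
direct sum of complexes indexed by~$U$, each having one copy of~$C_n^U$ for
every $T\subset U$. If $U$ contains an element~$t$, then cutting at~$t$ exhibits
this complex as the cone of an isomorphism, and it is acyclic. What remains is
\[
  C_n^{\emptyset}=\bigcap_t\ker r_{\{t\}}=(PC)_n .
\]
Hence the inclusion of the primitives is a quasi-isomorphism on all filtration
quotients, and therefore a quasi-isomorphism.

The last claim of the theorem follows from the isomorphism
$H(\Omega C(X))\cong H(\Omega|X|)$. This is Adams's theorem, as extended by
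Rivera and Zeinalian~\cite{RZ} to all Kan complexes with one vertex.

\section{A primitive twisting cochain $v\colon\Sl\to C(G)$}\label{sec-v}

\begin{lemma}\label{even}
  The complex~$PC(G')$ has no homology in even degrees, and it contains a
  cycle~$c_i$ representing~$x_i$ for each~$i$.
\end{lemma}

\begin{proof}
  Filter $\Omega C(\tilde G)$ by word length. The filtration is finite in each
  degree since $C_1(\tilde G)=0$. The first page of the spectral sequence is
  the cobar construction of the exterior coalgebra~$H(\tilde G)$. The second is
  thus a polynomial algebra on the desuspensions of the~$x_i$ with $|x_i|>1$.
  It lives in even degrees, so the spectral sequence collapses, and the loop
  space of~$\tilde G$ has no odd homology. The loop space of~$G'$ is equivalent
  to a disjoint union of copies of it. Simplicial groups are Kan complexes, so
  the first claim follows from Theorem~\ref{kan}.

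  All $1$-chains on~$G'$ are primitive. If $|x_i|>1$, the collapse gives a
  cycle in $\bar\Omega C(\tilde G)$ whose component of word length one
  represents~$x_i$. By Theorem~\ref{kan} it is homologous to the desuspension
  of a primitive cycle~$c_i$. The projection of $\bar\Omega C(\tilde G)$ to
  word length one is a chain map, hence $c_i$ represents~$x_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{primitive-v}]
  Start with the~$c_i$. Let $|\alpha|\ge2$, and suppose that chains
  $c_\beta\in PC(G')$ satisfying~\eqref{mc} have been found for
  $0<\beta<\alpha$. The right-hand side of~\eqref{mc} for~$\alpha$ is a cycle,
  since each triple product occurs twice in its boundary, with opposite signs.
  Up to sign, it is a sum of terms $c_\beta c_\gamma+c_\gamma c_\beta$ and at
  most one square~$c_\beta^2$. These are primitive because the~$c_\beta$ are
  primitive of odd degree. We thus have a cycle of even degree in~$PC(G')$.
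  By Lemma~\ref{even} it is the boundary of some $c_\alpha\in PC(G')$.
\end{proof}

\begin{remark}
  It follows that $C(G)$ is formal as a Hopf algebra, which sharpens
  \cite[Thm.~1.4]{Franz:06} for chains on groups. Indeed, $\Omega\Sl$ is a Hopf
  algebra with primitive generators, and the canonical quasi-isomorphism
  $\Omega\Sl\to\Ll$ is a morphism of Hopf algebras. So is the map
  $\Omega\Sl\to C(G)$ defined by~$v$. The latter is a quasi-isomorphism because
  it matches the exterior generators in homology.
\end{remark}

\section{Proof of Theorem~\protect\ref{main}\,(1) and of
  Proposition~\protect\ref{hga}}\label{sec-first}

We use the comparison map of~\cite[Sec.~6]{Franz:06}. What is new is its
behaviour for primitive~$v$. Starting from the base point~$e_0$ and $z_0=0$,
define chains on~$EG$ by
\[
  z_\alpha=\sum_{\beta<\alpha}e_\beta\cdot c_{\alpha-\beta},\qquad
  e_\alpha=Sz_\alpha\qquad(\alpha>0).
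\]
By induction and~\eqref{mc}, $z_\alpha$ is a cycle of positive degree, so that
$de_\alpha=z_\alpha$. From~\eqref{cone} we get
\begin{equation}\label{Se}
  Se_\alpha=0\qquad\text{for all $\alpha\ge0$.}
\end{equation}
Let $\mathrm{pr}\colon EG\times X\to X_G$ be the quotient map. Then
\[
  \Psi_X\colon\Sl\otimes_vC(X)\to C(X_G),\qquad
  y_\alpha\otimes x\mapsto\mathrm{pr}_*\nabla(e_\alpha\otimes x)
\]
is a chain map, natural in~$X$.

\begin{lemma}\label{quasi}
  The map~$\Psi_X$ is a homotopy equivalence of complexes.
\end{lemma}

\begin{proof}
  We recall the argument from~\cite{Franz:06} to see that it works over any
  ring. Filtering $L=\Sl\otimes_vC(G)$ by~$|\alpha|$ gives a spectral sequence
  whose first page is the Koszul complex $\Sl\otimes\Ll$. So $H(L)=R$, and
  $y_\alpha\otimes c\mapsto e_\alpha\cdot c$ is a quasi-isomorphism
  $L\to C(EG)$ of right $C(G)$-modules. Consider the maps
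  \[
    B\bigl(L,C(G),C(X)\bigr)\to B\bigl(C(EG),C(G),C(X)\bigr)\to C(X_G),
  \]
  where $B$ denotes the two-sided bar construction. The first is a
  quasi-isomorphism because all complexes are free over~$R$. The second,
  induced by~$\mathrm{pr}_*\nabla$, is one over~$\Z$ by Moore's theorem
  \cite[Thm.~7.27]{McCleary}, hence over~$R$. Their composition equals $\Psi_X$
  preceded by the projection to $L\otimes_{C(G)}C(X)=\Sl\otimes_vC(X)$.
  This projection is a quasi-isomorphism, as one sees by filtering
  by~$|\alpha|$ again. Thus $\Psi_X$ is a quasi-isomorphism of free complexes
  that are bounded below.
\end{proof}

For an arbitrary twisting cochain, the next formula holds only up to error
terms, compare~\cite[Lemma~6.2]{Franz:06}.

\begin{lemma}\label{diagonal}
  We have $\Delta e_\alpha=\sum_{\beta+\gamma=\alpha}e_\beta\otimes e_\gamma$
  for all~$\alpha$.
\end{lemma}

\begin{proof}
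  This is clear for $\alpha=0$. For $\alpha>0$, induction and the primitivity
  of the~$c_\delta$ give
  \begin{equation}\label{delta-z}
    \Delta z_\alpha
    =\sum_{\substack{\beta+\gamma+\delta=\alpha\\ \delta>0}}
      (e_\beta\otimes e_\gamma)\cdot(c_\delta\otimes1+1\otimes c_\delta)
    =\sum_{\beta+\gamma=\alpha}
      (z_\beta\otimes e_\gamma+e_\beta\otimes z_\gamma).
  \end{equation}
  No signs occur because the~$e_\gamma$ have even degree. By \eqref{cone}
  and~\eqref{Se},
  \[
    \Delta e_\alpha=e_0\otimes e_\alpha+(S\otimes1)\Delta z_\alpha
    =e_0\otimes e_\alpha
      +\sum_{\substack{\beta+\gamma=\alpha\\ \beta>0}}e_\beta\otimes e_\gamma .
    \qedhere
  \]
\end{proof}

So $y_\alpha\mapsto e_\alpha$ preserves diagonals and counits, as do $\nabla$
and~$\mathrm{pr}_*$. Hence $\Psi_X$ is a morphism of coalgebras for the
componentwise diagonal on $\Sl\otimes_vC(X)$. Its transpose~$\Psi_X^*$ is a
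morphism of algebras for the product~\eqref{product}, and a quasi-isomorphism by
Lemma~\ref{quasi}. Naturality for the map $X\to\mathrm{pt}$ gives
\begin{equation}\label{base}
  \Psi_X^*(p^*b)=\psi^*(b)\otimes1\qquad\text{for $b\in C^*(BG)$.}
\end{equation}
This proves the first part of Theorem~\ref{main}.

The proof of Proposition~\ref{hga} follows the pattern of the torus
case~\cite{Franz:hom,Franz:DJ}.

\begin{lemma}\label{Dk}
  We have $D_ke_\alpha=0$ for all $k\ge1$ and all~$\alpha$.
\end{lemma}

\begin{proof}
  Apply \eqref{cut} to a cone~$Se$, and separate the terms with $p_1>0$ from
  those with $p_1=0$. Among the latter, only those with $p_2>0$ survive
  normalisation. This gives
  \begin{equation}\label{DS}
    D_kS=(-1)^k(S\otimes1)D_k
      \pm(S\otimes\pi_*S\otimes1)\,\tau\,(1\otimes D_{k-1})\Delta ,
  \end{equation}
  where $\tau$ transposes the first two factors. By the sign rule of~\cite{BF},
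  the second sign depends only on~$k$ and the degrees of the tensor factors.

  The claim is trivial for $\alpha=0$. For $\alpha>0$ we argue by induction and
  evaluate \eqref{DS} on~$z_\alpha$. The action $EG\times G\to EG$ is a map
  over~$BG$, so $D_kz_\alpha=0$ by~\eqref{D-shuffle}. In the second summand we
  insert~\eqref{delta-z}. The terms $e_\beta\otimes z_\gamma$ contribute nothing
  by~\eqref{Se}. Neither do the terms $z_\beta\otimes e_\gamma$ with $\beta>0$:
  for $k=1$ this is again~\eqref{Se}, and for $k\ge2$ we have
  $D_{k-1}e_\gamma=0$ by induction.
\end{proof}

As $\mathrm{pr}$ is a map over~$BG$, Lemma~\ref{Dk} and~\eqref{D-shuffle} imply
$D_k\Psi_X=0$ for $k\ge1$. Proposition~\ref{hga} is the transpose of this
identity.

\section{The Gugenheim--May twisting cochain and the end of the proof of
  Theorem~\protect\ref{main}}\label{sec-end}

For a space~$Y$ over~$BG$, the group acts on $\htop Y\subset Y\times EG$ by
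$g\cdot(y,e)=(y,eg^{-1})$. We set
\[
  \mathcal A(Y)=\talg C^*(\htop Y).
\]
The assignment $y\mapsto[e,(y,e)]$, for any~$e$ with $(y,e)\in\htop Y$, is a
well-defined map $Y\to\ttop\htop Y$ over~$BG$. It is a section of a bundle with
fibre~$EG$, hence a weak equivalence. We obtain natural quasi-isomorphisms
\begin{equation}\label{zigzag}
  C^*(Y)\longleftarrow C^*(\ttop\htop Y)
    \xrightarrow{\;\Psi^*_{\htop Y}\;}\mathcal A(Y),
\end{equation}
which are morphisms of algebras under~$C^*(BG)$ by~\eqref{base}.

For a $G$-space~$X$, the projection $\htop\ttop X\cong EG\times X\to X$ is an
equivariant weak equivalence. It induces a quasi-isomorphism of $\Su$-algebras
$\talg C^*(X)\to\mathcal A(\ttop X)$. Lemma~\ref{ht} provides the
quasi-isomorphism $\halg\mathcal A(Y)\to C^*(\htop Y)$ of weak $\Ll$-algebras.
The proof of Theorem~\ref{main} is complete.

\begin{remark}
  Choose any cocycles~$\gamma_i$ representing the~$\xi_i$. Gugenheim and May
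  \cite[Example~2.2]{GM} define a twisting cochain $u\colon\Lu\to C^*(BG)$ that
  sends the generators to the~$\gamma_i$ and longer monomials to iterated
  cup$_1$~products. It is asked in~\cite[Rem.~7.1]{Franz:06} whether the main
  theorem of that paper holds with this~$u$ for carefully chosen~$\gamma_i$.

  With our~$v$ it holds for every choice. By Proposition~\ref{hga}, $\psi^*u$ is
  the canonical twisting cochain $\Lu\to\Su$. Hence $\Psi_X^*$ is a
  quasi-isomorphism of weak $\Su$-modules, in the sense of~\cite{Franz:06}, from
  $(C^*(X_G),u)$ to the strict module $\talg C^*(X)$. For the other half, apply
  $\Lu\otimes_u-$ to~\eqref{zigzag} and use Lemma~\ref{ht}.
\end{remark}

\section{Homogeneous spaces and biquotients}\label{sec-homog}

In this section we prove Theorem~\ref{homogeneous}. We write $A=H^*(BK)$ and
$\partial_k=\partial/\partial t_k$, and $(f)$ for the ideal of~$A$ generated by
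the~$f_i$. A family $q=(q_{ij})_{i\le j}$ with $|q_{ij}|=|x_i|+|x_j|$ is the same
as a homogeneous quadratic form on the free $A$-module with basis
$\theta_1,\ldots,\theta_r$. Let $\Cl(q)$ be the differential Clifford algebra
described in the theorem. The ordered monomials in the~$\theta_i$ form an
$A$-basis of it \cite[\S9]{Bourbaki}. We denote by~$\iota_i$ the odd $A$-linear
derivation with $\iota_i\theta_j=\delta_{ij}$, so that $d=\sum f_i\iota_i$.

We begin with two algebraic lemmas.

\begin{lemma}\label{recognition}
  Let $M$ be an $A$-algebra with elements~$\theta_i$ such that $d\theta_i=f_i$
  and such that all $\theta_i^2-q_{ii}$ and
  $\theta_i\theta_j+\theta_j\theta_i-q_{ij}$, $i<j$, are coboundaries. Then the
  $A$-linear chain map $\Cl(q)\to M$ that preserves ordered monomials is
  multiplicative in cohomology.
\end{lemma}

\begin{proof}
  Let $T$ be the free $A$-algebra on the~$\theta_i$. The kernel~$J$ of
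  $T\to\Cl(q)$ is generated by the relations~$w_{ij}$, $i\le j$, listed in the
  lemma. The~$\iota_i$ generate an action of an exterior algebra~$E$ over~$A$ on
  $T$ and~$\Cl(q)$, and they annihilate the~$w_{ij}$. We let $E$ act diagonally
  on tensor products. Since $d\in E$, all $E$-linear maps are chain maps.

  The section $\sigma\colon\Cl(q)\to T$ given by ordered monomials is
  $E$-linear. So are
  \begin{alignat*}{2}
    \mu&\colon\Cl(q)\otimes_A\Cl(q)\to J,&\qquad
      a\otimes b&\mapsto\sigma(a)\sigma(b)-\sigma(ab),\\
    \nu&\colon\bigoplus_{i\le j}T\otimes_AT\to J,&
      (a\otimes b)_{ij}&\mapsto a\,w_{ij}\,b ,
  \end{alignat*}
  and $\nu$ is onto. Now $\Cl(q)$ is free over~$E$ on $\theta_1\cdots\theta_r$.
  Hence the source of~$\mu$ is free over $E\otimes_AE$, and thus over the
  diagonal copy of~$E$. It follows that $\mu$ lifts through~$\nu$ to a chain
  map. Choose $h_{ij}\in M$ whose coboundary is the image of~$w_{ij}$. Then
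  $(a\otimes b)_{ij}\mapsto(-1)^{|a|}a\,h_{ij}\,b$ is a null homotopy for the
  composition of~$\nu$ with $T\to M$. So the composition of~$\mu$ with $T\to M$
  is null-homotopic, too.
\end{proof}

Let $\ell_k$ be the linear form with $\ell_k(\theta_i)=\partial_kf_i$.

\begin{lemma}\label{change}
  Suppose that $q'-q=a\,\ell\,\ell'$ with $a\in A$ and linear forms
  $\ell$,~$\ell'$, all homogeneous. If $a\in(f)$ or $\ell=\ell_k$ for some~$k$,
  then $H^*(\Cl(q))\cong H^*(\Cl(q'))$ as $A$-algebras.
\end{lemma}

\begin{proof}
  We use the classical description of a Clifford algebra as a deformed exterior
  algebra, cf.~\cite[\S9]{Bourbaki}. For a bilinear form $b=(b_{ij})$, let $*_b$
  be the product on the Koszul complex~$\Cl(0)$ obtained by composing the
  exterior product with the operator
  $\prod_{i,j}(1-b_{ij}\,\iota_i\otimes\iota_j)$. The factors of this operator
  are commuting chain maps. Since $\iota_i^2=0$, both bracketings of a triple
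  product amount to applying the operator once to each of the three pairs of
  factors. So $*_b$ is associative. As
  $\theta_i*_b\theta_j=\theta_i\theta_j+b_{ij}$, we get an algebra isomorphic to
  the differential Clifford algebra of the quadratic form $w\mapsto b(w,w)$.

  Choose $b$ giving~$q$. Then $b'=b+a\,\ell\otimes\ell'$ gives~$q'$. The
  operators for $b$ and~$b'$ differ by the factor
  $1-a\,\iota_\ell\otimes\iota_{\ell'}$, where
  $\iota_\ell=\sum\ell(\theta_i)\iota_i$. Thus
  \[
    x*_{b'}y=x*_by\pm(a\,\iota_\ell x)*_b(\iota_{\ell'}y).
  \]
  Multiplication by~$f_i$ is null-homotopic, and so is
  $\iota_{\ell_k}=\partial_kd-d\,\partial_k$. For cocycles $x$ and~$y$, the last
  term is therefore a coboundary, and the two products agree in cohomology.
\end{proof}

Let $\psi_K^*\colon C^*(BK)\to A$ be the map~$\psi^*$ for the group~$K$.
For cocycles $a$ and~$b$ of even degrees, set
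\[
  \langle a,b\rangle=-\psi_K^*(a\cuptwo b)\in A .
\]

\begin{lemma}\label{biderivation}
  This defines a symmetric bilinear map $A\times A\to A$ which is a derivation
  in each argument, and $\langle a,a\rangle\equiv s(a)$ modulo~$2$.
\end{lemma}

\begin{proof}
  The map~$\psi_K^*$ annihilates coboundaries and, by Proposition~\ref{hga}, the
  operations $\cupone$ and~$E_2$. By~\eqref{cup2}, $\langle a,b\rangle$ thus
  depends only on the cohomology classes. It is symmetric because
  $a\cuptwo b-b\cuptwo a=\pm d(a\cup_3b)$. The congruence holds by the
  definition of~$s(a)$.

  As an operation on $(a,b,c)$, the expression $(ab)\cuptwo c$ is given by
  $\pm(1,2,3,2,3)\pm(1,3,1,2,3)$, and the first summand is $\pm a(b\cuptwo c)$.
  In the surjection operad we have
  \[
    d(1,3,1,3,2,3)=\pm(1,3,1,2,3)\pm(1,3,1,3,2)\pm(3,1,3,2,3).
  \]
  The last two terms are $\pm(a\cuptwo c)\,b$ and $\pm E_2(c;a,b)$. Hence
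  $\langle ab,c\rangle=\pm a\langle b,c\rangle\pm\langle a,c\rangle b$.
  The signs do not depend on $a$, $b$, $c$, since all degrees are even.
  Setting $a=1$ or $b=1$ and using $1\cuptwo c=0$, we see that both signs can
  be taken to be~$+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homogeneous}]
  By Theorem~\ref{main}, the $A$-algebra $H_K^*(G)$ is the cohomology of the
  Cartan model $M=A\otimes C^*(G)$. We are going to apply
  Lemma~\ref{recognition} to it.

  \emph{The generators.}
  Let $Z$ be the Borel construction for the two-sided action of $G\times G$
  on~$G$. The projection $p\colon Z\to BG\times BG$ is equivalent to the
  diagonal of~$BG$. So it is onto in cohomology, and the kernel~$I$ is generated
  by the classes $\xi_i\otimes1-1\otimes\xi_i$. Choose cocycles~$\gamma_i$
  representing these classes and cochains $\tau_i\in C^*(Z)$ with
  $d\tau_i=\gamma_i$. (We suppress~$p^*$ from the notation.) The homomorphism
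  $\varphi=(\varphi_1,\varphi_2)$ and Theorem~\ref{main} give a morphism of
  algebras
  \[
    \rho\colon C^*(Z)\to C^*(G_K)\to M .
  \]
  For a cochain~$b$ on $BG\times BG$ we have $\rho(b)=\psi_K^*\varphi^*(b)\in A$
  by~\eqref{base}, and $\rho(a\cupone b)=0$ for all $a\in C^*(Z)$ by
  Proposition~\ref{hga}. Put $\theta_i=\rho(\tau_i)$. Then $d\theta_i=f_i$.

  \emph{The relations.}
  Set $P_{ij}=\tau_i\tau_j+\tau_i\cupone\gamma_j$, so that
  $\rho(P_{ij})=\theta_i\theta_j$. From \eqref{cup1} and~\eqref{cup2} we get
  \begin{gather}
    dP_{ii}=-\gamma_i\cupone\gamma_i,\label{dP}\\
    P_{ij}+P_{ji}+\gamma_i\cuptwo\gamma_j
      =d(\tau_i\cupone\tau_j+\gamma_i\cuptwo\tau_j).\label{PP}
  \end{gather}
  Applying~$\rho$ to~\eqref{PP} shows that
  $\theta_i\theta_j+\theta_j\theta_i$ is cohomologous to
  \begin{equation}\label{qij}
    q_{ij}:=\langle f_i,f_j\rangle\qquad(i<j).
  \end{equation}
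  The cocycle $\gamma_i\cupone\gamma_i$ has odd degree, so it equals~$d\eta_i$
  for a cochain~$\eta_i$ on $BG\times BG$. By~\eqref{dP}, $P_{ii}+\eta_i$ is a
  cocycle on~$Z$. Since $p$ is onto in cohomology, we can add a cocycle
  to~$\eta_i$ so that $P_{ii}+\eta_i$ becomes a coboundary. Then $\theta_i^2$ is
  cohomologous to $q_{ii}:=-\rho(\eta_i)\in A$. Lemma~\ref{recognition} now
  gives a chain map $\Cl(q)\to M$ that is multiplicative in cohomology.

  \emph{This map is a quasi-isomorphism.}
  The component~$\bar\theta_i$ of~$\theta_i$ in $1\otimes C^*(G)$ is the
  restriction of~$\tau_i$ to the fibre. It is a cocycle that does not depend
  on~$K$. To identify it, take $K=G$ acting by left translation. Evaluating
  $d\theta_i=\xi_i$ on $y_j\otimes1$ gives $\bar\theta_i(c_j)=\xi_i(y_j)$. This
  matrix is invertible, so the classes of the~$\bar\theta_i$ generate the
  exterior algebra~$H^*(G)$, and their ordered products form a basis.
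  Returning to an arbitrary~$K$, filter $\Cl(q)$ and~$M$ by the degree in~$A$.
  The filtrations are finite in each degree, and we have just seen that our map
  is a quasi-isomorphism on the associated graded complexes. This proves the
  first assertion of the theorem.

  \emph{The explicit formulas.}
  By~\eqref{cup2}, $\zeta_i=\gamma_i\cuptwo\gamma_i-2\eta_i$ is a cocycle. On~$Z$
  it is the difference of the coboundaries $2P_{ii}+\gamma_i\cuptwo\gamma_i$ and
  $2(P_{ii}+\eta_i)$, so its class lies in~$I$. Modulo~$2$, this class is the
  Steenrod square of $\xi_i\otimes1-1\otimes\xi_i$. Since $I$ is a direct
  summand of $H^*(BG\times BG)$ as an $R$-module, we get
  $[\zeta_i]+s(\xi_i)\otimes1-1\otimes s(\xi_i)\in2I$. On the other hand,
  $\rho(\zeta_i)=2q_{ii}-\langle f_i,f_i\rangle$. Hence
  \begin{equation}\label{qii}
    2q_{ii}\equiv\langle f_i,f_i\rangle-\varphi_1^*s(\xi_i)+\varphi_2^*s(\xi_i)
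    \pmod{2(f)} .
  \end{equation}
  By Lemma~\ref{biderivation} we have
  $\langle f_i,f_j\rangle
   =\sum_{k,l}\langle t_k,t_l\rangle\,\partial_kf_i\,\partial_lf_j$
  and $\langle t_k,t_k\rangle=s(t_k)+2a_k$ for some $a_k\in A$.
  Assume that $2$ is not a zero divisor. Then \eqref{qij} and~\eqref{qii} show
  that the division in~\eqref{formula-q} is possible, and that $q$ differs from
  the form~\eqref{formula-q} by
  \[
    \sum_ka_k\,\ell_k^2+\sum_{k<l}\langle t_k,t_l\rangle\,\ell_k\ell_l
  \]
  plus a form with coefficients in~$(f)$. Repeated use of Lemma~\ref{change}
  concludes the proof.
\end{proof}

\begin{remark}\label{scalars}
  Let $R'$ be a commutative $R$-algebra. The elements~$\theta_i$ and their
  relations map to the Cartan model over~$R'$, where Lemmas \ref{recognition}
  and~\ref{change} apply again. So the images of the
  elements~\eqref{formula-q} describe $H_K^*(G;R')$. For compact connected Lie
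  groups, one can take as~$R$ the subring of~$\mathbf Q$ in which the torsion
  primes of $H(G;\Z)$ and $H(K;\Z)$ are inverted. This covers every~$R'$ in
  which these primes are units, including those of characteristic~$2$.

  For the centre $K=U(1)$ of $G=U(n)$, for example, we have $f_1=nt$ and
  $q_{11}=\binom n2t$. If $n\equiv2\pmod4$, then $\theta_1$ is a cocycle
  modulo~$2$ with $\theta_1^2=t$. This is the non-trivial extension in
  $H^*(PU(n);\Z_2)$ found by Baum and Browder~\cite{BB}.
\end{remark}

\section{Limits of the multiplicative model}\label{sec-limits}

A graded commutative polynomial algebra can have generators of odd degree only
in characteristic~$2$. This happens for $H^*(BSO(n);\Z_2)$ with $n\ge3$, for
instance. Theorem~\ref{main} extends to none of these cases.

\begin{proposition}
  Let $R=\Z_2$, and let $G$ be a connected group such that $H^*(BG)$ is a
  finitely generated polynomial algebra with a generator of odd degree. Let
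  $v\colon\Sl=H(BG)\to C(G)$ be a twisting cochain such that
  $H(\Sl\otimes_vC(G))=R$. Then for $X=G$ the differential~\eqref{cartan} is not
  a derivation of the product~\eqref{product}.
\end{proposition}

\begin{proof}
  Otherwise the differential of $\Sl\otimes_vC(G)$ is a coderivation. Comparing
  the components of $\Delta d(y_\alpha\otimes1)$ and $d\Delta(y_\alpha\otimes1)$
  in $(1\otimes C(G))^{\otimes2}$ shows that all~$c_\alpha$ are primitive.
  In Section~\ref{sec-first}, the hypothesis on~$H(G)$ served only to determine
  signs and to prove $H(\Sl\otimes_vC(G))=R$. So we get a quasi-isomorphism
  $C^*(BG)\to\Su$ annihilating cup$_1$~products. Therefore $\Sq^{m-1}\xi=0$ for
  every $\xi\in H^m(BG)$. For odd~$m$ this implies
  $\xi^2=\Sq^1\Sq^{m-1}\xi=0$, which is false for a polynomial generator.
\end{proof}

\begin{remark}
  The terms with $|\alpha|\ge2$ cannot be removed from~\eqref{cartan} for all
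  simplicial groups satisfying our hypothesis. Let $R$ be a field and $G$
  degreewise free, for example the Kan loop group of a reduced model
  of~$BSU(2)$. By Magnus's theorem, the powers of the augmentation ideal~$J$
  of~$R[G]$ form a separated filtration with quotients $(J/J^2)^{\otimes k}$.
  The associated graded product on~$C(G)$ is a shuffle map, hence injective. So
  $c_i^2\ne0$, and \eqref{mc} forces the coefficient of~$\xi_i^2$
  in~\eqref{cartan} to be non-zero.

  We do not know whether the higher terms can be removed for the singular
  complex of a non-commutative compact Lie group. If one is willing to enlarge
  the cochain algebra, then Lemma~\ref{ht} replaces $C^*(X)$ by the strict
  $\Ll$-algebra $\halg\talg C^*(X)$ for every~$G$ satisfying our hypothesis.
\end{remark}

\appendix

\section{Primitive generators and the universal cover}

The first lemma is a form of the Samelson--Leray theorem. For principal ideal
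domains, see the appendix of~\cite{Franz:06}.

\begin{lemma}
  A graded Hopf algebra~$H$ over~$R$ which is an exterior algebra has a system
  of primitive exterior generators.
\end{lemma}

\begin{proof}
  Assume that the generators of degree less than~$m$ are primitive. They
  generate a sub Hopf algebra~$H'$ that agrees with~$H$ below degree~$m$. The
  reduced diagonal of a generator~$x$ of degree~$m$ gives a cycle of odd degree
  and word length two in~$\Omega H'$. The homology of~$\Omega H'$ is polynomial
  on even generators. Hence some $z\in H'$ has the same reduced diagonal as~$x$.
  Replace $x$ by~$x-z$.
\end{proof}

\begin{lemma}
  If $H(G)$ is an exterior algebra, then so is~$H(\tilde G)$, and
  multiplication gives an isomorphism
  $\bigwedge H_1(G)\otimes H(\tilde G)\to H(G)$.
\end{lemma}

\begin{proof}
  Let $\Gamma=\pi_1(G)$, so that $H_1(G)=\Gamma\otimes R$. Let $p$ be a prime
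  which is not a unit in~$R$. Then $H(G;R/p)=H(G)\otimes R/p$ is exterior, so
  $H_2(G;R/p)$ is spanned by products of integral classes of degree one. The
  universal coefficient theorem gives $\Tor(\Gamma,R/p)=0$, that is, $\Gamma$
  has no $p$-torsion. The torsion subgroup of~$\Gamma$ therefore has the
  $R$-homology of a point. The quotient by it is a filtered union of lattices.
  Hence $H(B\Gamma)=\bigwedge H_1(G)$, and this subalgebra of~$H(G)$ maps
  isomorphically onto~$H(B\Gamma)$.

  The kernel of the canonical homomorphism $G'\to B\Gamma$ is homotopy
  equivalent to its subgroup~$\tilde G$. The Serre spectral sequence of this
  principal bundle is one of $H(\tilde G)$-modules, with second page
  $H(B\Gamma)\otimes H(\tilde G)$. Its bottom row survives and generates, so it
  collapses, and the multiplication map in the statement is bijective. It
  follows that the algebra~$H(\tilde G)$ is isomorphic to the quotient of~$H(G)$
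  by the ideal generated by~$H_1(G)$, which is exterior.
\end{proof}

\end{document}
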